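\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\tb}{\mathrm{beg}}
\newcommand{\ta}{\mathrm{atom}}
\newcommand{\te}{\mathrm{end}}

\title{\bf Anonymous Agents Can Meet Asynchronously\\ at Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two identical mobile agents, placed at distinct nodes of an unknown anonymous
network, must meet at a node or inside an edge. They run the same deterministic
algorithm, without labels or any other input, and an adversary controls their
speeds. Guilbault and Pelc determined the initial positions from which a meeting
can be forced, gave an algorithm of exponential cost, and asked whether a number
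of edge traversals polynomial in the size of the graph suffices. We show that it
does. One algorithm achieves rendezvous at {\em polynomial} cost, and with
logarithmic memory, from {\em all} positions from which rendezvous is possible.
These include positions from which the two agents see exactly the same thing.

We apply the algorithm to teams of any number of anonymous asynchronous agents
that know an upper bound $N$ on the size of the graph. We solve {\tt leader
election} and {\tt gathering} at cost polynomial in $N$, from every configuration
from which they can be solved.

\medskip\noindent
{\bf keywords:} anonymous mobile agents, asynchrony, rendezvous, deterministic
algorithm, leader election, gathering
\end{abstract}

\section{Introduction}

\noindent{\bf The background.}
In the {\em rendezvous} problem, two agents moving in a network must get to the
same place at the same time. A deterministic solution needs some way to prevent
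the agents from copying each other forever. It can use names of nodes, labels of
agents, or a measurable delay between their starts. We study the scenario in
which none of these is available. Nodes are anonymous, agents are identical and
know nothing about the network, and all timing is decided by an adversary. As is
usual under asynchrony, a meeting inside an edge counts.

Guilbault and Pelc \cite{GP} proved that rendezvous is then possible in exactly
two cases. Either the network looks different from the two initial positions, or
these positions are connected by a path whose sequence of port numbers is a
palindrome. Their algorithm has exponential cost, and they asked whether
rendezvous, whenever it is possible, can be achieved at cost polynomial in the
size of the graph. The question was repeated by Dereniowski and Pelc \cite{DeP},
who faced the same obstacle in leader election.

For agents with distinct labels, polynomial cost was achieved by Dieudonn\'e, Pelc
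and Villain \cite{DPV}. When the initial positions look different, it is natural
to use what an agent sees as its label. In the palindromic case there may be
nothing to use. For example, in a regular graph in which each edge has the same
port number at both ends, an agent learns nothing by moving. The two agents then
take the same sequence of ports, and this sequence alone must defeat every
adversary in every such graph.

\medskip\noindent{\bf Our results.}
We answer the question of Guilbault and Pelc positively. We give a deterministic
algorithm, with no input, that guarantees rendezvous of two anonymous asynchronous
agents from every pair of positions from which any algorithm can guarantee it. In
a graph of size $n$ its cost is polynomial in $n$, and each agent uses
$O(\log n)$ bits of memory (Theorem~\ref{thm:rv}).

We then consider any number of anonymous asynchronous agents that know a bound
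$N\ge n$ and exchange information when they meet. From every configuration in
which a leader can be elected, our agents elect one, draw a common map of the
graph, and gather at a node, at cost polynomial in $N$ (Theorem~\ref{thm:team}).
To our knowledge, no algorithm of polynomial cost was known for either result.

We rely on the main idea of \cite{DPV}: routes can be built from alternating
parts in such a way that an agent which advances either meets the other agent or
{\em pushes} it forward. In \cite{DPV} this serves to compare two labels. Here we
use it to force two indistinguishable agents to be on the same path at the same
time, going in opposite directions. Pushing aligns the routes only up to a shift
chosen by the adversary, and we show that a nonzero shift can itself play the
role of distinct labels. All the synchronization properties we need are proved
below.

\medskip\noindent{\bf The model.}
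The network is a finite simple connected undirected graph with $n\ge2$ nodes, and
$n$ is its {\em size}. Nodes have no names and cannot be marked. The edges at a
node of degree $d$ have distinct {\em port numbers} $0,\dots,d-1$ at this node.
Edges are segments that intersect only at common endpoints, and agents are points.

Agents start at distinct nodes, called their {\em homes}, and execute the same
deterministic algorithm. An agent sees the degree of its home. After traversing
an edge it sees the port of entry and the degree of the new node, and it chooses
the next port or stops. The resulting sequence of edges is its {\em route}.

We use the adversary of \cite{CLP,DGKKPV,DPV,GP}. For each agent it chooses times
$0=t_0<t_1<\cdots$, finitely many in any bounded interval. During $[t_{h-1},t_h]$
it moves the agent continuously within the $h$th edge of the route, from one end
to the other, possibly with pauses and reversals. We say that the agent {\em
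executes} its $h$th traversal during $[t_{h-1},t_h)$. A late start is modeled by
a pause at the beginning of the first traversal. Agents {\em meet} when they are
at the same point at the same time, and the {\em cost} is the total number of
traversals begun until then. A pair of homes is {\em feasible} if some algorithm,
even one designed for this graph and this pair, guarantees a meeting against every
adversary.

\medskip\noindent{\bf Related work.}
Deterministic rendezvous is surveyed in \cite{Pe}. For synchronous agents with
distinct labels, polynomial algorithms were given in \cite{DFKP,KM,TZ}. For
synchronous anonymous agents, Czyzowicz, Kosowski and Pelc \cite{CKP} solved
rendezvous from non-symmetric positions with logarithmic memory. We borrow their
method of telling such positions apart by a universal exploration sequence.
Gathering of many synchronous anonymous agents was studied in \cite{DiP}. Pelc and
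Yadav \cite{PY} used the delay between two synchronous anonymous agents to break
symmetry. Our use of the shift is in the same spirit, although in our model the
adversary may vary the delay at will.

The asynchronous model comes from \cite{DGKKPV}. Czyzowicz, Labourel and Pelc
\cite{CLP} showed that labeled agents can meet in every graph, using pairs of
mutually reverse walks called {\em tunnels}. The cost was made polynomial in
\cite{DPV}. Polynomial cost is also known for approach of labeled agents in the
plane \cite{BBDDP}, and for agents that know their coordinates in a grid
\cite{BCGIL,CCGL}. In all these polynomial algorithms the two agents have
different inputs.

The closest works on asynchronous agents with identical inputs are \cite{GP} and
\cite{DeP}. The latter characterizes the configurations in which a team knowing a
bound on $n$ can elect a leader, by an algorithm of at least exponential cost.
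Both characterizations are due to these papers. We include their short
impossibility arguments for completeness, and our contribution is the cost.

\section{Preliminaries}

An {\em arc} is an edge with a direction, and $\overline e$ is the arc opposite
to $e$. A {\em walk} $W$ is a sequence of consecutive arcs. We write $|W|$ for its
length, $\overline W$ for its reverse, and $W^\ell$ for $\ell$ repetitions of a
closed walk $W$. As in \cite{DPV}, a walk is {\em integral} if it traverses every
edge of the graph.

The {\em code} of a walk lists the degree of its first node and then, for each
arc, the exit port, the entry port and the degree of the node reached. In
Section~\ref{sec:team} nodes will sometimes have colors, and the code then also
lists the color of each node visited. There are no colors unless we say so. Nodes
$u,v$ are {\em equivalent}, written $u\equiv v$, if the walks from $u$ and the
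walks from $v$ have the same set of codes. In the terminology of \cite{YK}, they
have the same view. The following is immediate.

\begin{fact}\label{fact}
Two walks with the same code are equal if they have the same first node or the
same last node. Walks with the same code that start at equivalent nodes end at
equivalent nodes.
\end{fact}

A code {\em joins} $u$ and $v$ if there are walks with this code from $u$ and
from $v$ whose last arcs are opposite. The two walks together form the palindrome
of \cite{GP}.

\begin{lemma}[\cite{GP}]\label{lem:nec}
If $u\equiv v$ and no code joins $u$ and $v$, then the pair of homes $u,v$ is not
feasible.
\end{lemma}

\begin{proof}
Let the adversary move the agents in {\em lockstep}: each traversal takes one time
unit, at constant speed. The agents make the same observations, so their routes
have the same code at all times. By Fact~\ref{fact} they are never at the same
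node or on the same arc. By assumption they are never on opposite arcs.
\end{proof}

We use universal exploration sequences \cite{Ko}. An integer $x$ defines a
permutation of the arcs of any graph: an arc entering a node of degree $d$ by port
$q$ is mapped to the arc leaving this node by port $(q+x)\bmod d$. A first arc and
a sequence of integers thus define a walk. By Reingold's theorem \cite{Re}, for
every $k$ one can compute in space $O(\log k)$ a nonempty sequence, of length
polynomial in $k$, that defines an integral walk from every first arc in every
graph of size at most $k$.\footnote{The usual formulation starts by port 0 and
visits all nodes. A cyclic renumbering of the ports at the first node allows any
first arc. To cover all edges, take the sequence for size $k^2$, which explores
the graph with every edge subdivided. Among its terms in odd positions, delete the
odd ones and replace the even ones by 0.}

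Concatenate these sequences for $k=2,3,\dots$, and let $\sigma_h$ be the
permutation defined by the $h$th term. The {\em reference walk} of a node $v$ is
$e_1(v),e_2(v),\dots$, where $e_1(v)$ leaves $v$ by port 0 and
$e_{h+1}(v)=\sigma_h(e_h(v))$. Let $R_h(v)$ be its prefix of length $h$. Fix a
polynomial $P$ with nonnegative integer coefficients such that $P(k)\ge k$ and
$R_{P(k)}(v)$ is integral in every graph of size at most $k$. Since each
$\sigma_h$ is a permutation,
\begin{equation}\label{eq:inj}
e_j(u)=e_j(v)\quad\text{implies}\quad u=v.
\end{equation}

The next two lemmas show that short reference walks reveal both kinds of
feasibility. The first uses the product construction of \cite{CKP}.

\begin{lemma}\label{lem:dist}
In a graph of size $n$, with or without colors, if $u\not\equiv v$ then
$R_{P(n^2)}(u)$ and $R_{P(n^2)}(v)$ have different codes.
\end{lemma}

\begin{proof}
Call a pair $(x,y)$ {\em matched} if $x\ne y$ and the two nodes have the same
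degree and color. We may assume that $(u,v)$ is matched. Define a graph $H$ on the
matched pairs and on new nodes $z_0,\dots,z_{n-2}$. Let $(x,y)$ be matched, and
let port $p$ lead from $x$ to $x'$ and from $y$ to $y'$, with entry ports $q$ and
$q'$. If $q=q'$, then $x'\neq y'$. If moreover $(x',y')$ is matched, connect
$(x,y)$ to $(x',y')$ by an edge with ports $p$ and $q$. This rule gives the same
edge from both ends. In all other cases connect $(x,y)$ by port $p$ to $z_p$.
Number the ports at $z_p$ arbitrarily. The graph $H$ is simple and has fewer than
$n^2$ nodes.

A walk from $(u,v)$ that avoids the new nodes projects to walks from $u$ and $v$
with equal codes, and a step to a new node is a step at which the codes become
different. As $u\not\equiv v$, the component of $(u,v)$ contains a new node. The
reference walk of $(u,v)$ in this component reaches one within $P(n^2)$ steps, and
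up to that step it uses the same exit ports as the reference walks of $u$ and $v$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $u,v,u'$ be equivalent nodes of a graph of size $n$, and let a code $c$ join
$u$ and $v$. Then $c$ joins $u'$ to some node $v'$, and for some $j\le P(n^4)$ we
have $e_j(u)=\overline{e_j(v)}$ and $e_j(u')=\overline{e_j(v')}$.
\end{lemma}

\begin{proof}
There is a walk $W$ of odd length from $u$ to $v$ such that both $W$ and
$\overline W$, taken up to and including the middle edge, have code $c$. Let $v'$
be the end of the walk from $u'$ with the same code as $W$. Then $c$ joins $u'$
and $v'$, and $v'\equiv v$ by Fact~\ref{fact}.

Consider the graph whose nodes are the quadruples of equivalent nodes, in which
port $p$ is taken in all four coordinates at once. The four entry ports agree, so
this is a simple port-numbered graph with at most $n^4$ nodes. Following $c$ from
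$(u,v,u',v')$ we reach an arc whose first two coordinates are opposite arcs, as
are its last two. The reverse arc has the same property. The reference walk of
$(u,v,u',v')$ traverses one of these two arcs at some step $j\le P(n^4)$, and its
coordinates are the four reference walks.
\end{proof}

The {\em signature} of $v$ is the infinite binary sequence $c_1(v),c_2(v),\dots$
obtained from the code of its reference walk by writing each number $x$ as
$1^x0$. Its first $j$ bits are determined by the code of $R_j(v)$. All numbers in
a code are smaller than $n$. Hence, by Lemma~\ref{lem:dist},
\begin{equation}\label{eq:sig}
u\not\equiv v\quad\text{implies}\quad c_j(u)\ne c_j(v)\ \text{ for some }
j\le 4nP(n^2).
\end{equation}

\section{The rendezvous algorithm}

If one agent follows a walk while the other follows its reverse, they meet. Such a
pair of walks is a tunnel. Lemma~\ref{lem:join} gives polynomially many candidates
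for a tunnel between the two homes, so one might let each agent try them in turn.
This fails, because the adversary can let one agent pass through the right tunnel
before the other enters it. The remedy of \cite{CLP,GP} is to extend each tunnel
back to the beginning of the routes, by mirroring everything done so far. This at
least doubles the length of the route for every candidate.

We instead begin each tunnel with a walk that one agent cannot complete unless the
other has entered the corresponding part of its own route. Such walks come from
the pushing technique of \cite{DPV}. They do not repeat the past, so they remain
short.

\subsection{Formulation of the algorithm}

The walks in Definitions~\ref{def:xyz} and~\ref{def:atom}, and the borders in
Definition~\ref{def:seg}, are simplified versions of trajectories of \cite{DPV},
whose terminology we keep.

\begin{definition}\label{def:xyz}
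Let $X_k(v)=R_{P(k)}(v)\,\overline{R_{P(k)}(v)}$. Let $Y_k(v)=W\overline W$, where
$W$ is obtained from $R_{P(k)}(v)$ by inserting $X_1(w)X_2(w)\cdots X_{2k}(w)$ at
each visit of a node $w$, the first and last included. Define $Z_k(v)$ in the same
way, inserting $Y_1(w)Y_2(w)\cdots Y_{2k}(w)$ instead.
\end{definition}

These walks are closed and equal to their own reverses. Their lengths
$|X_k|,|Y_k|,|Z_k|$ depend only on $k$, and do not decrease with $k$.

\begin{definition}\label{def:atom}
The {\em atoms} of index $k$ are $A^0_k(v)=Z_k(v)$ and
$A^1_k(v)=Y_k(v)^{2|Z_{2k}|}$.
\end{definition}

\begin{fact}\label{fact:net}
Let $k\ge n$. Then $X_k(v)$ and $Y_k(v)$ are integral. For every node $w$ and
every $j\le2k$, both atoms of index $k$ contain $X_j(w)$ as a contiguous subwalk,
and $A^0_k(v)$ contains $Y_j(w)$ as a contiguous subwalk.
\end{fact}

Indeed, $R_{P(k)}(v)$ visits every node, and both atoms contain $Y_k(v)$.

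\begin{definition}
Let $j\ge1$. Put $f_j=\overline{e_j(v)}$ and $f_h=\sigma_h^{-1}(f_{h+1})$ for
$h=j-1,\dots,1$. The {\em probe} of depth $j$ is the walk
$M_j(v)=e_1(v)\cdots e_j(v)\,\overline{f_{j-1}}\cdots\overline{f_1}$.
\end{definition}

Thus a probe follows the reference walk for $j$ steps, supposes that another
reference walk crosses it at the last step, and retraces that walk. It has length
$2j-1$, and its middle arc is $e_j(v)$. By construction,
\begin{equation}\label{eq:probe}
\text{if } e_j(u)=\overline{e_j(v)},\text{ then $M_j(u)$ leads from $u$ to $v$ and }
M_j(v)=\overline{M_j(u)}.
\end{equation}

\begin{definition}\label{def:seg}
The {\em segment} $S_k$ from $v$, with bit $\beta$ and depth $j\le k$, is the
closed walk
\[
A^\beta_k(v)^2\;M_j(v)\;A^\beta_k(w)^2\;\overline{M_j(v)},
\]
where $w$ is the last node of $M_j(v)$. Its {\em center} is the traversal of the
middle arc of $M_j(v)$. Its length is at most $\ell_k=4|A^1_k|+4k$. The {\em
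border} $K_k$ from $v$ is $X_k(v)^{\ell_{2k}+1}$.
\end{definition}

\begin{center}
\fbox{\begin{minipage}{12cm}
{\bf Algorithm RV-anon-poly}, for an agent with home $v$.

\medskip
The execution is interrupted when the agents meet.

\medskip
{\bf for} $r=1,2,\dots$ {\bf do}\\
\hspace*{0.5cm}{\bf for} $j=0,1,\dots,2r$ {\bf do}\\
\hspace*{1cm}$k:=r^2+j$\\
\hspace*{1cm}{\bf if} $r$ is even {\bf then} $\beta:=0$\\
\hspace*{1cm}{\bf else if} $j=0$ {\bf then} $\beta:=1$\\
\hspace*{1cm}{\bf else} $\beta:=c_j(v)$\\
\hspace*{1cm}follow the segment $S_k$ with bit $\beta$ and depth $\max(j,1)$\\
\hspace*{1cm}follow the border $K_k$
\end{minipage}}
\end{center}

The route is $S_1K_1S_2K_2\cdots$. The bit $c_j(v)$ is known when it is needed,
because $j\le k-1$ and so $K_{k-1}$ begins with $R_j(v)$. The $r$th iteration of
the outer loop is called {\em piece} $r$. For odd $r$, the bits used for
$j=1,\dots,2r$ form the {\em word} of the piece.

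The algorithm works for three reasons. Once the index exceeds $n$, the agents push
each other, so their segments become paired with a constant shift of indices.
Paired segments with different bits force a meeting, and the run of zeros followed
by a one therefore excludes every nonzero shift. With shift zero, either the words
differ, or some probe completes a tunnel in which both agents are present.

\subsection{Proof of correctness and cost analysis}

The {\em progress} of an agent along a walk is $h-1+\xi$ when the agent is at
fraction $\xi$ of the $h$th arc. It is continuous in time. We first list three
ways to force a meeting. The first two are from \cite{DPV} and the third is from
\cite{CLP}.

\begin{lemma}\label{lem:meet}
Agents $a$ and $b$ meet during a closed time interval $I$ in each of the following
cases.
\begin{enumerate}
\item[(a)] During $I$, agent $a$ follows $\ell$ integral walks in succession,
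while $b$ stays in a part of its route of length at most $\ell$.
\item[(b)] During $I$, agent $a$ follows a closed walk $C$ with $C=\overline C$,
while $b$ stays in a part of its route that is a power of $C$.
\item[(c)] Agent $a$ follows a walk $T$, agent $b$ follows $\overline T$, and $I$
is the nonempty intersection of the two time intervals. In this case there is a
meeting at which their progresses add up to $|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Agent $b$ passes from one traversal of this part to the next at most $\ell-1$
times. So it stays on one edge, endpoints included, throughout one of the integral
walks. Agent $a$ crosses this edge from end to end, and they meet by continuity.

(b) Let $L=|C|$, and let $\gamma(x)$ be the point of progress $x$ on $C$, extended
with period $L$. Then $\gamma(-x)=\gamma(x)$. Let $x$ and $y$ be the progresses of
$a$ and $b$, and suppose that $b$ executes the $h$th traversal of its part when
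$I$ begins. The sum $x+y$ is at most $h$ at the beginning of $I$ and at least
$L+h-1$ at its end. At some moment it is a multiple of $L$, and then
$\gamma(x)=\gamma(y)$.

(c) When $I$ begins, one progress is 0, so the sum is at most $|T|$. When $I$
ends, one progress is $|T|$, so the sum is at least $|T|$. When the sum equals
$|T|$ the agents are at the same point.
\end{proof}

In Section~\ref{sec:team} agents will continue after some of their meetings, so we
prove slightly more than rendezvous requires. Number the segments and borders in
the order in which they are followed. The {\em status} of an agent consists of the
number of its current segment or border, the bit of that segment (0 for a border),
and the number of the traversal it executes within it. A meeting is {\em balanced}
if the two agents have the same status, and {\em unbalanced} otherwise.

In the next four lemmas, two agents follow the routes of the algorithm in a graph
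of size $n$, except that they may use arbitrary words and do not stop at meetings.
We fix a time $\tau$ such that {\em they have no unbalanced meeting in $[0,\tau]$}.
By $\tb_a(i)<\ta_a(i)<\te_a(i)$ we denote the times at which agent $a$ begins
$S_i$, completes the first atom of $S_i$, and completes $S_i$.

\begin{lemma}\label{lem:push}
Let $a$ be either agent and $b$ the other. Let $i\ge n$ and $j\le2i$, and suppose
that $\tb_b(j)\le\te_a(i)$. Then $\tb_b(j+h)\le\ta_a(i+h)$ for every $h\ge1$ such
that $\ta_a(i+h)\le\tau$.
\end{lemma}

\begin{proof}
Let $h=1$. Suppose that $\te_b(j)>\tb_a(i+1)$. Then $b$ stays in $S_j$, whose
length is at most $\ell_{2i}$, while $a$ follows all of $K_i$. By
Lemma~\ref{lem:meet}(a) they meet during the first $\ell_{2i}$ copies of $X_i$.
At that time $a$ is in a border and $b$ is in a segment, so the meeting is
unbalanced. Hence $\te_b(j)\le\tb_a(i+1)$.

Suppose next that $\tb_b(j+1)>\ta_a(i+1)$. Then $b$ stays in $K_j$ while $a$
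follows the first atom of $S_{i+1}$. By Fact~\ref{fact:net} this atom contains the
walk that $b$ is repeating, so Lemma~\ref{lem:meet}(b) gives an unbalanced
meeting. Hence $\tb_b(j+1)\le\ta_a(i+1)$.

In particular the pair $(i+1,j+1)$ satisfies the hypotheses again, and the lemma
follows by induction.
\end{proof}

Call a segment of one agent and a segment of the other {\em coupled} if, up to
time $\tau$, neither agent completes the first atom of its segment before the
other has begun its own.

\begin{lemma}\label{lem:lock}
Suppose that some agent completes $S_{2n}$ by time $\tau$. Then the agents can be
named $a$ and $b$ so that, for some integer $\delta$ with $0\le\delta\le n$, the
segment $S_i$ of $a$ and the segment $S_{i-\delta}$ of $b$ are coupled for all
$i>2n$.
\end{lemma}

\begin{proof}
Name the agents so that $\ta_a(2n)\le\ta_b(2n)$. Then $\ta_a(2n)\le\tau$. Since
$\tb_b(1)=0$, Lemma~\ref{lem:push} applies to $(i,j)=(n,1)$, and gives
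$\tb_b(n)\le\ta_a(2n-1)$. So at time $\tb_a(2n)$, agent $b$ is either in $S_j$
with $n\le j\le2n$, or in $K_j$ with $n\le j<2n$. In the latter case $b$ begins
$S_{j+1}$ by time $\ta_a(2n)$, as otherwise Fact~\ref{fact:net} and
Lemma~\ref{lem:meet}(b) give an unbalanced meeting.

In both cases there is a moment when $a$ is in $S_{2n}$ and $b$ is in $S_{j'}$,
for some $j'$ with $n\le j'\le2n$. Thus $\tb_b(j')\le\te_a(2n)$ and
$\tb_a(2n)\le\te_b(j')$. Both indices are at least $n$, and each is at most twice
the other. Apply Lemma~\ref{lem:push} in both directions and put $\delta=2n-j'$.
\end{proof}

\begin{lemma}\label{lem:bit}
In the situation of Lemma~\ref{lem:lock}, let $i>2n$. If $a$ completes $S_i$ or
$b$ completes $S_{i-\delta}$ by time $\tau$, then these two segments have the same
bit.
\end{lemma}

\begin{proof}
Let $p$ be an agent that is first to complete the second atom of its segment, and
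let $q$ be the other agent. Let $k_p,k_q$ be the indices of their segments. Since
$i>2n$ and $\delta\le n$, we have $k_p\ge n$ and $k_q\le2k_p$. The segments are
coupled, so $q$ stays in its first two atoms while $p$ follows its second atom.
This happens by time $\tau$.

If $p$ has bit 0 and $q$ has bit 1, then $q$ repeats a walk $Y_{k_q}$ contained in
the atom of $p$, and Lemma~\ref{lem:meet}(b) applies. If $p$ has bit 1 and $q$ has
bit 0, then $p$ follows $2|Z_{2k_p}|$ integral walks while $q$ stays in a part of
length $2|Z_{k_q}|\le2|Z_{2k_p}|$, and Lemma~\ref{lem:meet}(a) applies. In either
case the meeting is unbalanced, since the bits differ.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $u,v$ be the homes of the agents, and let $r>n$ be odd. Suppose that some
agent completes the last segment of piece $r$ by time $\tau$. Then:
\begin{enumerate}
\item[(1)] both agents have begun that segment by time $\tau$, and they use the
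same word in piece $r$;
\item[(2)] if $1\le j\le2r$ and $e_j(u)=\overline{e_j(v)}$, then by time $\tau$
the agents meet while both execute the center of $S_{r^2+j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $r^2>2n$, Lemma~\ref{lem:lock} applies. Suppose that $\delta\ge1$. Then
$(r-1)^2\le r^2-\delta<r^2$, so $S_{r^2-\delta}$ belongs to the even piece $r-1$
and has bit 0. But $S_{r^2}$ has bit 1, which contradicts Lemma~\ref{lem:bit}.
Hence $\delta=0$, and (1) follows from Lemmas~\ref{lem:lock} and~\ref{lem:bit}.

For (2), let $k=r^2+j$, and let $\beta$ be the common bit of the two segments
$S_k$. By (\ref{eq:probe}), and since atoms are their own reverses, one of these
segments begins with
\[
T=A^\beta_k(u)^2\,M_j(u)\,A^\beta_k(v)^2
\]
and the other begins with $\overline T$. The segments are coupled, so both agents
are on these walks when one of them first completes an atom of $S_k$. By
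Lemma~\ref{lem:meet}(c) they meet by time $\tau$, with progresses adding up to
$|T|$. The meeting is balanced, so both execute the $h$th traversal of $S_k$ for
the same $h$. Thus $2h-2\le|T|\le2h$. As $|T|$ is odd, $|T|=2h-1$, and the $h$th
traversal is the center.
\end{proof}

\begin{theorem}\label{thm:rv}
There is a polynomial $\Pi$ with the following property. In every graph of size
$n$ and from every feasible pair of homes, two agents executing Algorithm
RV-anon-poly meet at cost at most $\Pi(n)$, against every adversary. Each agent
needs only $O(\log n)$ bits of memory until the meeting.
\end{theorem}

\begin{proof}
Let $u,v$ be the homes, and let $r=2nP(n^4)+1$. Let $\tau$ be the first time at
which an agent completes the last segment of piece $r$, and suppose that there is
no meeting in $[0,\tau]$. If $u\not\equiv v$, then by (\ref{eq:sig}) the words of
piece $r$ differ, contrary to Lemma~\ref{lem:piece}(1). If $u\equiv v$, then some
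code joins $u$ and $v$, by Lemma~\ref{lem:nec}. Lemma~\ref{lem:join} with $u'=u$
gives $j\le2r$ such that $e_j(u)=\overline{e_j(v)}$, and
Lemma~\ref{lem:piece}(2) gives a meeting.

Hence the agents meet by time $\tau$, at cost at most
$2\sum_{k<(r+1)^2}(\ell_k+|K_k|)$. The definitions give
\[
|X_k|=2P(k),\qquad
|Y_k|\le2(P(k)+1)(1+2k|X_{2k}|),\qquad
|Z_k|\le2(P(k)+1)(1+2k|Y_{2k}|),
\]
\[
\ell_k=8|Y_k|\,|Z_{2k}|+4k,\qquad |K_k|=(\ell_{2k}+1)|X_k|.
\]
All these quantities are polynomially bounded in $k$, and $r$ is polynomial in
$n$. This proves the bound on the cost.

The route is generated by a constant number of nested loops, whose counters are
polynomial in $n$ until the meeting. Each edge traversal belongs to a loop that
applies the permutations $\sigma_h$ forwards or backwards. Such a loop stores only
$h$ and one port number, and the $h$th term of the exploration sequence is
computable in space $O(\log h)$. The signature is not stored: the one bit needed
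for the next segment is extracted, with a counter, during the preceding border.
This proves the bound on memory.
\end{proof}

\section{Applications: leader election and gathering for anonymous teams}
\label{sec:team}

We now consider at least two anonymous agents with distinct homes. As in
\cite{DeP}, they know a bound $N\ge n$, but not their number. Agents that meet
notice it and can exchange all their information. An agent in the course of a
traversal then completes it. An agent that has stopped, or has not yet left its
home, also takes part in meetings, and a meeting may make a stopped agent move
again.

We make two conventions about perception explicit. First, an agent knows whether
it is at a node, and a traversal ends as soon as the far end of the edge is
reached. Second, agents that meet inside an edge see whether they are heading for
the same end. The problems are the following.
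\begin{itemize}
\item {\tt leader election}: exactly one agent declares itself the leader, and
every agent outputs a sequence of ports leading from its home to the home of the
leader;
\item {\tt gathering}: all agents stop at the same node and declare that the team
is complete.
\end{itemize}
The cost is the total number of traversals by all agents.

The {\em home coloring} gives one color to the homes and another to the remaining
nodes. The next definition is the condition of \cite{DeP}, in our terminology.

\begin{definition}
A configuration is {\em eligible} if both of the following hold.
\begin{enumerate}
\item[(E1)] No two homes are equivalent under the home coloring.
\item[(E2)] Without colors, either two homes are not equivalent, or there are homes
$u,v,u'$ and a code that joins $u$ and $v$ but joins $u'$ to no home.
\end{enumerate}
\end{definition}

\begin{lemma}[cf.\ \cite{DeP}]\label{lem:inel}
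If a configuration is not eligible, then no algorithm solves either problem from it.
\end{lemma}

\begin{proof}
Move the agents in lockstep. It suffices to show that every agent has a {\em twin},
that is, another agent with the same observations at all times. Twins make the same
declarations and, by Fact~\ref{fact}, are never at the same node.

If (E2) fails, all agents are twins, by induction on time. Indeed, their routes
have a common code, so they meet only in pairs, in the middle of an edge. An agent
has such a meeting exactly when the current code joins its home to another home,
and this holds for all agents or for none.

If (E1) fails, call two agents {\em similar} if their homes are equivalent under
the home coloring. Take two similar agents and a walk from the home of the first
to any given home. The walk with the same code from the home of the second shows
that every agent is similar to another one. Similar agents are twins, again by
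induction on time. Indeed, let $a,a'$ be similar, and let $a$ meet $b$. Their
routes give a walk from the home of $a$ to the home of $b$. The walk with the same
code from the home of $a'$ ends at the home of an agent $b'$ similar to $b$. The
routes of $b$ and $b'$ have the same code, so $b'$ meets $a'$ at the same time and
in the same way. By Fact~\ref{fact} and symmetry, $b\mapsto b'$ is a bijection
between the agents met by $a$ and those met by $a'$.
\end{proof}

\noindent{\bf Algorithm Team$(N)$.}
An agent is in state {\em active} or {\em ghost}, and initially it is active. As
in \cite{DPV}, a ghost is an agent that stays on one edge and serves as a mark. The
rendezvous route creates a first ghost. The positions of all homes are then
deposited with ghosts, and this information gives distinct names to all nodes.
Active agents never wait for slow agents. They push them instead, and a slow agent
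that is caught becomes a ghost.

\medskip\noindent
State {\em active}. Let $v$ be the home of the agent, and let $r=2NP(N^4)+1$. The
agent executes six phases, each of which is a closed walk from $v$. Phases 1--2
form {\em Stage} I, Phases 3--4 form Stage II, and Phases 5--6 form Stage III. The
agent becomes a ghost as soon as one of the following happens:
\begin{enumerate}
\item[(G1)] it is in Phase 1 and meets an active agent in Phase 1 whose status is
lexicographically larger;
\item[(G2)] it meets an active agent that is in a later stage.
\end{enumerate}

\noindent
State {\em ghost}. The {\em anchor} of a ghost is the origin of the traversal it
was executing when it became a ghost. The ghost completes this traversal and stays
at its end until it receives a map in Phase 6. It holds a {\em list} of port
sequences. If it became a ghost during its Stage I, the list initially contains one
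sequence leading from its anchor to its home, obtained by reversing its route.
Otherwise the list is empty. The {\em list color} of a node is the union of the
lists of the ghosts anchored there.

By our conventions, an agent that meets a ghost knows whether the last node it
reached is the anchor or the other end of the ghost's edge. If they meet at a node,
the ghost also knows the port of its edge at this node. Hence an agent can {\em
read} the list color of a node $x$. It goes out and back along every edge at $x$,
thereby meets every ghost anchored at $x$, and recognizes these among the ghosts it
meets.

\medskip\noindent
\underline{Phase 1}. Follow pieces $1,\dots,r+2$ of Algorithm RV-anon-poly,
without stopping at meetings, and with one change. The $j$th bit of the word of
piece $r+2$ is 1 if and only if $j\le2r$ and the agent met another agent strictly
inside the edge while executing the center of $S_{r^2+j}$.

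\smallskip\noindent
\underline{Phase 2}. Follow $X_N(v)$. Add to the list of the first ghost met a
port sequence leading from its anchor to $v$.

\smallskip\noindent
\underline{Phase 3}. Follow $X_N(v)^{T_1}$, where
$T_1=|X_N|+\sum_{k<(r+3)^2}(\ell_k+|K_k|)$ bounds the length of Stage I.

\smallskip\noindent
\underline{Phase 4}. Follow $X_N(v)$. At each node $x$ of this walk, follow
$R_{P(N^2)}(x)$, reading the list color of each of its nodes, and return to $x$.
The colored code of $R_{P(N^2)}(x)$ is the {\em name} of $x$. Draw a map by
identifying the nodes of $X_N(v)$ that have the same name. Mark as homes the nodes
to which the sequences in the lists lead.

\smallskip\noindent
\underline{Phase 5}. Follow $X_N(v)^{T_2}$, where $T_2$ is a fixed polynomial in
$N$ bounding the total length of Stages I and II.

\smallskip\noindent
\underline{Phase 6}. Follow $X_N(v)$. Give each ghost met the map and its position
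on the map.

\medskip
An agent that has completed Phase 6, or a ghost that has received the map, finds
its own home on the map by retracing its route. The leader is the agent whose home
has the smallest name, in a fixed order of codes. Each agent produces its output,
goes to that home by a shortest path, and stops. The team is declared complete
when the number of agents that have stopped there in this way equals the number of
homes.

\begin{theorem}\label{thm:team}
From every eligible configuration in a graph of size at most $N$, Algorithm
Team$(N)$ solves {\tt leader election} and {\tt gathering} at cost polynomial in
$N$. Moreover, all agents obtain the same map of the graph, with all homes marked.
\end{theorem}

\begin{proof}
We prove four claims.

\medskip\noindent
{\bf Claim 1.} Some agent becomes a ghost before any agent completes Phase 1.

Suppose not. Let $\tau$ be the first time at which some agent $a$ completes the
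last segment of piece $r+2$. A border follows this segment, so all agents are
active and in Phase 1 throughout $[0,\tau]$. By (G1), all meetings in $[0,\tau]$
are balanced. Apply Lemma~\ref{lem:piece}(1) to $a$ and each other agent, for
pieces $r$ and $r+2$. By time $\tau$ all agents have begun the last segment of
piece $r+2$, and they all use the same word in piece $r$ and the same word in
piece $r+2$.

By (\ref{eq:sig}), the equality in piece $r$ implies that all homes are
equivalent. So (E2) gives homes $u,v,u'$ and a code that joins $u$ and $v$ but
joins $u'$ to no home. Take $v'$ and $j\le2r$ from Lemma~\ref{lem:join}. Then $v'$
is not a home.

By Lemma~\ref{lem:piece}(2), the agents from $u$ and $v$ meet while executing the
center of $S_{r^2+j}$. They are on opposite arcs and neither has reached its far
end, so they meet strictly inside the edge. Hence the $j$th bit in piece $r+2$ is 1
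for the agent from $u$, and therefore also for the agent from $u'$. So the latter
met an agent from some home $w\ne u'$ strictly inside the edge of $e_j(u')$, while
executing its center. This meeting was balanced, so $e_j(w)$ equals $e_j(u')$ or
$\overline{e_j(u')}=e_j(v')$. By (\ref{eq:inj}), $w=u'$ or $w=v'$, a contradiction.

\medskip\noindent
{\bf Claim 2.} Some agent completes all six phases. Once an agent has completed
Phase 3, no active agent is in Stage I. Once an agent has completed Phase 5, no
active agent is in Stage I or II.

Compare active agents by phase and, within Phase 1, by status. An agent becomes a
ghost only by meeting a larger active agent. Consider the last time at which a
ghost is created, and a meeting at which this happens. A largest active agent at
this meeting remains active. Active agents never wait, so it completes all phases.

Suppose that $b$ is still active in Stage I when $a$ completes Phase 3. Then $b$
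stayed in a part of its route of length at most $T_1$ while $a$ followed $T_1$
integral walks. By Lemma~\ref{lem:meet}(a) they met, and by (G2) agent $b$ became a
ghost, a contradiction. The argument for Phase 5 is the same, with $T_2$.

\medskip
In particular, no ghost leaves its edge while an active agent is in Stage I or II.
Let $\tau_1$ be the first time at which an agent completes Phase 3.

\medskip\noindent
{\bf Claim 3.} The list colors do not change after time $\tau_1$. Every sequence in
the color of a node leads from this node to a home, and at time $\tau_1$ every home
is the end of such a sequence.

Sequences are contributed only by agents in Stage I, and each leads to the home of
its contributor. By Claim 2, at time $\tau_1$ every agent has either become a ghost
during its Stage I or completed Phase 2. In the first case its own list records its
home. In the second case, by Claim 1, some ghost stayed on one edge throughout its
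Phase 2. The first half of $X_N$ is integral, so the agent met a ghost and recorded
its home.

\medskip\noindent
{\bf Claim 4.} After time $\tau_1$, distinct nodes have distinct names.

Write $x\approx y$ for equivalence under the list colors. Suppose that
$x\approx y$ and that $x$ is a home. Some sequence in the color of some node $z$
describes a walk $W$ from $z$ to $x$. The walk from $y$ with the same colored code
as $\overline W$ ends at a node $z'$ with the same color as $z$. The same sequence
leads from $z'$ to $y$, so $y$ is a home by Claim 3. Together with
Fact~\ref{fact}, this shows that $\approx$ implies equivalence under the home
coloring.

Now suppose that $x\approx y$ and $x\ne y$. Take a walk from $x$ to a home $u$. The
walk with the same code from $y$ ends at a node $u'\ne u$ with $u'\approx u$. So
$u$ and $u'$ are distinct homes that are equivalent under the home coloring,
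contrary to (E1). Hence no two nodes are equivalent under the list colors, and the
claim follows from Lemma~\ref{lem:dist}.

\medskip
Phase 4 is executed only after time $\tau_1$, and $X_N$ is integral. By Claims 3
and 4, every agent that completes this phase obtains a correct map, with the same
names and with exactly the homes marked. Consider the first agent to complete
Phase 5. By Claim 2 no ghost is created afterwards. During its Phase 6 this agent
meets every ghost that has not yet received the map, and all other active agents
complete Phase 6 themselves. So all agents obtain the map, choose the same leader
and gather at its home.

Finally, $r$ and $T_1$ are polynomial in $N$. Reading a color takes at most $2N$
traversals, so Phase 4 has polynomial length and $T_2$ exists. Each agent therefore
makes polynomially many traversals, and there are at most $N$ agents.
\end{proof}

\section{Conclusion}

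Guilbault and Pelc asked whether two anonymous asynchronous agents can meet at
polynomial cost whenever they can meet at all. Theorem~\ref{thm:rv} shows that they
can, without any knowledge of the graph and with logarithmic memory. By
Lemma~\ref{lem:inel} and Theorem~\ref{thm:team}, leader election and gathering of
teams that know a bound on the size can likewise be solved at polynomial cost
whenever they can be solved.

The degrees of our polynomials are large, and the optimal costs remain unknown. We
also leave open whether a team with no bound on the size can gather at polynomial
cost, if the agents must eventually stop but need not declare that the team is
complete.

\end{document}
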